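# A short proof that nearly all $k$-SAT functions are unate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Dong, Lidický, Mani and Zhao proved that, for fixed $k\ge2$, there are $(1+o(1))2^{n+\binom nk}$ $k$-SAT functions of $n$ variables, so that nearly all of them are unate. We give a short proof that treats all $k$ at once. It uses basic probability and entropy together with the Loomis–Whitney inequality. It needs no container theorem, regularity lemma, flag algebra certificate or induction on $n$.

## 1. Introduction

Fix $k\ge2$. A *clause* is a conjunction of $k$ literals on distinct variables, which form its *support*. A *formula* is a set of clauses. It represents their disjunction, and the functions so represented are the *$k$-SAT functions*. A formula is *unate* if no variable appears in it with both signs. A $k$-SAT function is *unate* if it has a unate formula.

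A *witness* for a clause of a formula is an assignment that satisfies this clause and no other. A formula is *minimal* if each of its clauses has a witness. Every $k$-SAT function has a minimal formula, and subformulas of minimal formulas are minimal.

**Theorem 1.** *Fix $k\ge2$. On $n$ variables, the number of unate $k$-SAT functions, the number of $k$-SAT functions and the number of minimal formulas are all*
$$\bigl(1\pm2^{-\Omega(n)}\bigr)\,2^{\,n+\binom nk}.$$
*In particular, a $1-o(1)$ fraction of all $k$-SAT functions are unate.*

### Previous work

Bollobás, Brightwell and Leader [5] posed the problem and found the asymptotics of the logarithm for $k=2$. The asymptotic formula was proved for $k=2$ by Allen [2], and again by Ilinca and Kahn [8]. It was proved for $k=3$ by Ilinca and Kahn [9], and for $k=4$ by Dong, Mani and Zhao [6]. An appendix to [6] by Mani and Yu settles $k=5$.

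The general case is due to Balogh, Dong, Lidický, Mani and Zhao [4], whose proof is the only earlier one known to me. It has three parts.

- The hypergraph container theorem and supersaturation reduce the problem to a Turán problem for partially directed hypergraphs.
- The Turán problem is solved by a lemma of Füredi for $k\le3$, and by a computer-discovered flag algebra inequality for $k\ge4$.
- A stability argument, which takes up about half of the paper, gives the asymptotic formula. It passes through a chain of nested classes of formulas, uses a hypergraph orientation lemma and Shearer's inequality, and ends with an induction on $n$.

### What is new

Theorem 1, including its error term, follows from the argument of [4]. The contribution here is the proof, which replaces each of the three parts.

1. In place of containers and supersaturation, we take the limit of a random formula and ask which clauses have positive conditional probability (Lemmas 3–5).
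2. In place of the Turán theorem, we use one double count and the AM–GM inequality (Lemma 7). This works because we use more consequences of minimality than the single triangle forbidden in [4]. The Turán theorem of [4] is bypassed, not reproved.
3. In place of the stability argument, we use a maximal disjoint family of forbidden configurations to handle all kinds of non-monotone clauses together (Section 3). Exceptional variables are then removed in one step (Section 4).

Because of the limit in the first step, the proof gives no explicit bound on how large $n$ must be.

### Borrowed ideas

Counting minimal formulas, and doing so in two phases, is the plan of [9]. Duplicating variables to control a witness comes from [6, 4], and the configurations excluded in Lemma 6 are of the kind catalogued in [6]. The bound on the number of ones in a witness, the configurations that I call traps, and the use of a shadow inequality on links have counterparts in [4, Sections 5–6], which build on [9]. Lemma 5 is an entropy form of the conditional independence step in the proof of the Aldous–Hoover theorem [1, 3]. For counting by the entropy of limit objects, see [7].

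### Conventions and tools

Variables are identified with positive integers. We write $T+z$ for $T\cup\{z\}$ and $T-v$ for $T\setminus\{v\}$. For a formula $F$ and a $k$-set $K$, let $F_K$ be the set of clauses of $F$ with support $K$. We call $F$ *simple* if $|F_K|\le1$ for all $K$. Logarithms are binary, and implied constants depend only on $k$.

We use the standard properties of Shannon entropy $\mathbb H$. These include the fact that $\mathbb H(X\mid Y_1,\dots,Y_s)\to\mathbb H(X\mid Y_1,Y_2,\dots)$ when $X$ takes finitely many values. We also use that an $m$-set has at most $(e/\alpha)^{\alpha m}$ subsets of size at most $\alpha m$, for $0<\alpha\le1$.

For a family $\mathcal P$ of $r$-subsets of $[n]$, put $\mu(\mathcal P)=r!\,|\mathcal P|/n^r\le1$. Let $\partial\mathcal P$ be its *shadow*, the family of $(r-1)$-subsets of its members. The Loomis–Whitney inequality [10] says that a nonempty $S\subseteq[n]^r$ satisfies $|S|^{r-1}\le\prod_i|S_i|$, where $S_i$ is the projection that omits coordinate $i$. Applied to the orderings of the members of $\mathcal P$, it gives
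$$\mu(\mathcal P)\le\mu(\mathcal P)^{1/r}\,\mu(\partial\mathcal P)\qquad(r\ge1).\tag{1}$$

## 2. Almost all minimal formulas are nearly unate

Call a formula on $[n]$ *$\varepsilon$-far* if it cannot be made unate by deleting at most $\varepsilon n^k$ clauses.

**Proposition 2.** *For every $\varepsilon>0$ and all large $n$, fewer than $2^{\binom nk}$ minimal formulas on $[n]$ are $\varepsilon$-far.*

Throughout this section we suppose that this fails for some $\varepsilon$ and infinitely many $n$. For these $n$, let $F^n$ be a uniformly random $\varepsilon$-far minimal formula on $[n]$. Thus $\mathbb H(F^n)\ge\binom nk$.

### 2.1. The limit

By compactness, we may pass to a subsequence along which $F^n$ converges in distribution to a random formula $F$ on $\mathbb N$. This means that the law of the restriction to each finite set of variables converges. The limit is *exchangeable*: its law is invariant under permutations of the variables.

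Say that a finite formula $\Phi$ *occurs* in an exchangeable formula $X$ on $\mathbb N$ if $\mathbb P(\Phi\subseteq X)>0$. This property is preserved by renaming variables and by passing to subformulas. There are only countably many finite formulas, so almost surely every finite subformula of $X$ occurs in $X$.

To *clone* a variable $x$ of $\Phi$, take a new variable $x'$ and add a copy of every clause involving $x$, with $x$ renamed $x'$.

**Lemma 3.** *If $\Phi$ occurs in $X$, then it still occurs after a variable $x$ is cloned.*

*Proof.* For each new variable $y$, let $\Phi_y$ be $\Phi$ with $x$ renamed $y$. The infinitely many events $\Phi_y\subseteq X$ have the same positive probability. Hence two of them intersect in an event of positive probability. ∎

**Lemma 4.** *Let $\Phi$ occur in $F$, and let $C\in\Phi$ have support $K$. Then there is an assignment under which every other clause of $\Phi$ has a false literal outside $K$. In particular, $\Phi$ is simple.*

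*Proof.* Clone each variable of $K$ in turn, obtaining $\Phi^*$. This formula occurs in $F$, so it lies in some $F^n$ with positive probability and is therefore minimal. Let $\sigma$ be a witness for $C$ in $\Phi^*$. For $x\in K$, the copy of $C$ with $x$ renamed $x'$ is false under $\sigma$, so $\sigma(x')\ne\sigma(x)$.

Suppose that another clause $D\in\Phi$ has no false literal outside $K$. In each false literal of $D$, replace the variable by its clone. This gives a clause of $\Phi^*$, different from $C$, that $\sigma$ satisfies. This is a contradiction. ∎

### 2.2. The possible clauses

**Lemma 5.** *There is an exchangeable random formula $G$ on $\mathbb N$ such that*

(a) *the formulas that occur in $F$ are exactly the simple formulas that occur in $G$;*

(b) *$\mathbb E\log(1+|G_K|)\ge1$ for every $k$-set $K$.*

*Proof.* For a $k$-set $K$ and an $s$-set $Z$ disjoint from it, put
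$$h_s=\mathbb H\bigl(F_K\bigm|F_J:\ J\subseteq K\cup Z,\ J\ne K\bigr).$$
By exchangeability this depends only on $s$. Define $h_s^n$ in the same way for $F^n$. Note that every $k$-set $J$ in the conditioning meets $Z$.

Reveal $F^n$ by first revealing all clauses whose supports meet $[s]$, and then the remaining $F^n_K$ one at a time. The chain rule gives
$$\binom nk\le\mathbb H(F^n)\le2^ks\,n^{k-1}+\binom nk h_s^n .$$
Letting $n\to\infty$ gives $h_s\ge1$. Hence
$$h:=\mathbb H(F_K\mid F_J:J\ne K)=\lim_{s\to\infty}h_s\ge1 .$$

Let $V$ be the set of even numbers, and let $W=(F_J:J\not\subseteq V)$. If $K\subseteq V$, then taking $Z$ outside $V$ shows that $h\le\mathbb H(F_K\mid W)\le h_s$ for every $s$. So $\mathbb H(F_K\mid W)=h$. In other words, once $W$ is known, all the other $F_J$ together give no further information about $F_K$. Therefore the $F_K$ with $K\subseteq V$ are conditionally independent given $W$.

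Let $G$ be the set of clauses $C$ on $V$ with $\mathbb P(C\in F\mid W)>0$. It is exchangeable on $V$, because permutations of $V$ preserve both the law of $F$ and the $\sigma$-field generated by $W$. For a finite simple formula $\Phi$ on $V$,
$$\mathbb P(\Phi\subseteq F)=\mathbb E\prod_{C\in\Phi}\mathbb P(C\in F\mid W),$$
and this is positive exactly when $\mathbb P(\Phi\subseteq G)>0$. Only simple formulas occur in $F$, by Lemma 4, so (a) follows.

Given $W$, the set $F_K$ is almost surely either empty or a single clause of $G_K$. Thus $1\le\mathbb H(F_K\mid W)\le\mathbb E\log(1+|G_K|)$, which is (b). Finally, rename $V$ as $\mathbb N$. ∎

### 2.3. Ambiguous signs force missing clauses

Let $\Gamma$ be a formula on $[m]$ that occurs in $G$. Call a $k$-subset of $[m]$ an *edge* if it supports a clause of $\Gamma$, and a *non-edge* otherwise. For a $(k-1)$-set $T$, let
$$A(T)=\{z\notin T:\ z\text{ appears with both signs in }\Gamma_{T+z}\}.$$
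Call $T$ a *tail* if $A(T)\neq\emptyset$.

**Lemma 6.** *Let $T$ be a tail.*

(i) *If $K\supset T$ is an edge, then every edge inside $K\cup A(T)$ contains $T$.*

(ii) *$T$ is the only tail inside $T\cup A(T)$.*

*Proof.* Both parts follow from this observation.

> $(*)$ Let $K\supset T$ be an edge, and let $\Psi\subseteq\Gamma$ be a simple formula none of whose supports contains $T$. Then any prescribed values on $A(T)\setminus K$ extend to an assignment under which every clause of $\Psi$ has a false literal outside $K$.

To prove $(*)$, add to $\Psi$ a clause $C\in\Gamma_K$. For each $z\in A(T)\setminus K$, also add a clause of $\Gamma_{T+z}$ whose $z$-literal is false at the prescribed value. The resulting formula is simple, so it occurs in $F$. Apply Lemma 4 to $C$. Since $z$ is the only variable of $T+z$ outside $K$, the assignment obtained takes the prescribed values.

(i) Suppose that the support of $D\in\Gamma$ lies inside $K\cup A(T)$ and does not contain $T$. Prescribe values that make all literals of $D$ outside $K$ true. This contradicts $(*)$ for $\Psi=\{D\}$.

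(ii) Suppose that $R\cup Z$ is a tail, where $R\subsetneq T$ and $\emptyset\ne Z\subseteq A(T)$. Let $y\in A(R\cup Z)$. By Lemma 3 we may enlarge $\Gamma$ by cloning. Replacing $y$ by a clone, we may assume that $y\notin T$. Next clone every variable of $Z$, obtaining a disjoint copy $Z'$, and clone one of them again, obtaining $z_0$. Now $Z$, $Z'$ and $\{z_0\}$ are disjoint subsets of $A(T)$, and $y\in A(R\cup Z')$.

Choose a clause $D$ with support $(R\cup Z)+y$ that contains $y$, and a clause $D'$ with support $(R\cup Z')+y$ that contains $\bar y$. Neither support contains $T$. Prescribe values that make the $Z$-literals of $D$ and the $Z'$-literals of $D'$ true. Then $(*)$, with $K=T+z_0$ and $\Psi=\{D,D'\}$, makes both $y$ and $\bar y$ false. This is impossible. ∎

**Lemma 7.** $\displaystyle\sum_T|A(T)|\le\#\{\text{non-edges}\}+2\binom m{k-1}$.

*Proof.* Fix a tail $T$. Put $a=|A(T)|$, and let $b-1$ be the number of non-edges containing $T$. A *child* of $T$ is a set
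$$N=T-v+z+z',\qquad v\in T,\quad z,z'\in A(T),\quad z\ne z',$$
and we call $T$ a *parent* of $N$. There are $(k-1)\binom a2$ children of $T$. Each is a non-edge, by Lemma 6(i) with $K=T+z$, and contains no tail, by Lemma 6(ii).

We claim that such a child $N$ has at most $b$ parents. Any parent $T'$ has exactly one element $v'$ outside $N$. By Lemma 6(ii), $T'$ is the only tail in $N+v'$, so $v'$ determines $T'$. If $T'\neq T$, then $v'\ne v$, and hence $v'\notin T$. The set $N+v'$ contains an edge through $T'$, omits $v$, and lies inside $(T+v')\cup A(T)$. By Lemma 6(i), $T+v'$ must be a non-edge. So there are at most $b-1$ parents other than $T$, as claimed.

Now give each non-edge one unit of charge. A non-edge that contains tails divides its charge equally among them; there are at most $k$. A non-edge that has parents divides its charge equally among its parents. No non-edge does both. The tail $T$ receives at least
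$$\frac{b-1}k+\frac{k-1}b\binom a2\ \ge\ \frac bk+\frac{k(a-1)^2}{4b}-1\ \ge\ a-2,$$
by $k-1\ge k/2$ and the AM–GM inequality. Summing over the tails proves the lemma. ∎

### 2.4. Proof of Proposition 2

Let $d_K$ be the number of variables that appear with both signs in $G_K$. Almost surely Lemma 7 applies to the restriction of $G$ to $[m]$, and its left side is then $\sum_{K\subseteq[m]}d_K$. Take expectations, divide by $\binom mk$, and let $m\to\infty$. This gives $\mathbb E\,d_K\le\mathbb P(G_K=\emptyset)$.

Since $|G_K|\le2^{d_K}$, we have
$$\log(1+|G_K|)\le1+d_K-\mathbf 1[G_K=\emptyset],$$
with strict inequality when $d_K\ge1$. By Lemma 5(b),
$$1\le\mathbb E\log(1+|G_K|)\le1+\mathbb E\,d_K-\mathbb P(G_K=\emptyset)\le1 .$$
Equality holds throughout. Hence $d_K=0$ almost surely, and then $\mathbb P(G_K=\emptyset)=0$. So, almost surely, every $k$-set supports exactly one clause of $G$, and every finite subformula of $G$ occurs in $F$.

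Any such $G$ is unate. Indeed, let $J$ and $J'$ be $k$-sets that share $k-1$ variables, one of which is $x$. Put $K=(J\cup J')-x$, and apply Lemma 4 to the three clauses on $K$, $J$ and $J'$. A single assignment falsifies the $x$-literals on both $J$ and $J'$, so these literals agree. Any two $k$-sets containing $x$ are joined by a chain of such pairs, so $x$ has the same sign throughout $G$.

By Lemma 5(a), no non-unate formula occurs in $F$. Consider the triples $(x,D,D')$ on $[n]$ in which $D$ is a clause containing $x$ and $D'$ is a clause containing $\bar x$. There are $O(n^{2k-1})$ of them, and boundedly many up to renaming. Each has $\mathbb P(D,D'\in F^n)=o(1)$. So if $p_x$ and $q_x$ count the clauses of $F^n$ containing $x$ and $\bar x$ respectively, then
$$\mathbb E\sum_xp_xq_x=o(n^{2k-1}).$$
But $F^n$ is $\varepsilon$-far, so $\sum_x\min(p_x,q_x)>\varepsilon n^k$. By Cauchy–Schwarz, $\sum_xp_xq_x>\varepsilon^2n^{2k-1}$. This contradiction proves Proposition 2. ∎

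## 3. Formulas whose non-monotone clauses are sparse

From now on $F$ denotes a formula on $[n]$, with $n$ large. Write $P\bar N$ for the clause whose positive variables form the set $P$ and whose negated variables form the set $N$. The clause is *monotone* if $N=\emptyset$, and we identify monotone clauses with $k$-sets. Write $F=H\cup B$, where $H$ is the set of monotone clauses of $F$ and $B$ is the rest. For a variable $u$, define two families of $(k-1)$-sets:
$$L^+(u)=\{P:P+u\in H\},\qquad L^-(u)=\{P:P\bar u\in B\}.$$
Call $B$ *$\delta$-sparse* if

- **(S1)** for every conjunction $S$ of $k-1$ literals, at most $\delta n$ variables $z$ have $S\bar z\in B$;
- **(S2)** $\mu(L^-(u))\le\delta^{k-1}$ for every variable $u$.

**Proposition 8.** *There is $\delta=\delta(k)\in(0,1)$ such that at most $(1+2^{-\Omega(n)})2^{\binom nk}$ minimal formulas on $[n]$ have $\delta$-sparse $B$.*

*Proof.* We assign an integer weight $w\ge n/2$ to each nonempty $\delta$-sparse $B$. We show that $B$ is compatible with at most a $2^{-cw}$ fraction of all $H$, and that at most $2^{cw/2}$ sets $B$ have weight $w$.

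*Defining the weight.* For a clause $P\bar N\in B$, a $k$-set $K\supseteq P$ disjoint from $N$, and an element $v\in K$, call
$$\{K\}\cup\{K-v+u:u\in N\}$$
a *trap*. If $H\cup B$ is minimal, then $H$ contains no trap. Otherwise a witness for $K$ would give every $u\in N$ the value $0$, and so would satisfy $P\bar N$.

Fix a maximal collection of pairwise disjoint traps. Let $M$ be their union, a family of $k$-sets that meets every trap. For $R\subseteq[n]$ with $|R|<k$, let $\omega(R)=\binom{n-|R|}{k-|R|}$ be the number of $k$-sets containing $R$. Call $R$ *heavy* if at least $\omega(R)/(k+2)$ of these lie in $M$. Define
$$w=\sum_{R\text{ heavy}}\omega(R)\le(k+2)2^k|M| .$$
Since $\omega(R)\ge n/2$, there are at most $2w/n$ heavy sets. Each trap has at most $k+1$ members, and the chosen traps are disjoint. Hence the fraction of all $H$ for which $H\cup B$ is minimal is at most
$$(1-2^{-k-1})^{|M|/(k+1)}\le2^{-cw},\tag{2}$$
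where $c>0$ depends only on $k$.

*Locating the clauses of $B$.* We claim that every $P\bar N\in B$ satisfies the following.

- If $|N|\ge2$, then $P$ is heavy, or $P+u$ is heavy for some $u\in N$.
- If $N=\{u\}$, then $P$ is heavy, or $P-v+u$ is heavy for every $v\in P$.

Suppose not. Choose $K$ uniformly among the $k$-sets that contain $P$ and avoid $N$. In the first case, choose $v$ uniformly from $K\setminus P$. In the second case, fix $v\in P$ such that $P-v+u$ is not heavy. Each member of the resulting trap is uniformly distributed over a $1-O(1/n)$ fraction of the $k$-sets containing a fixed non-heavy set, namely $P$, $P+u$ or $P-v+u$. So the trap meets $M$ with probability at most $\frac{k+1}{k+2}+O(1/n)<1$. This contradiction proves the claim.

In particular, the support of every clause of $B$ contains a heavy set. As $B$ is nonempty, $w\ge n/2$.

*Bounding $|B|$.* First consider the clauses of $B$ whose support contains a heavy set $R$ and a negated variable outside $R$. By (S1), their number is at most
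$$\sum_{R\text{ heavy}}2^{k-1}n^{k-1-|R|}\cdot\delta n=O(\delta w).$$
By the claim, every other clause of $B$ has the form $P\bar u$, with $P-v+u$ heavy for all $v\in P$. For fixed $u$, let $\mathcal P_u\subseteq L^-(u)$ be the family of these sets $P$. By (1) and (S2), $|\mathcal P_u|\le\delta n|\partial\mathcal P_u|$. Also $|\partial\mathcal P_u|$ is at most the number of heavy sets containing $u$. So $\sum_u|\mathcal P_u|\le\delta n\cdot k\cdot2w/n$. Altogether, $|B|=O(\delta w)$.

*Counting.* Given $w$, the heavy sets can be chosen in at most $(n^k)^{2w/n}=2^{o(w)}$ ways. At most $2^kw$ clauses have a support that contains a heavy set, and $B$ consists of $O(\delta w)$ of them. So, if $\delta$ is small enough in terms of $k$, at most $2^{cw/2}$ sets $B$ have weight $w$. By (2), the number of formulas, including those with $B=\emptyset$, is at most
$$2^{\binom nk}\Bigl(1+\sum_{w\ge n/2}2^{-cw/2}\Bigr)=\bigl(1+2^{-\Omega(n)}\bigr)2^{\binom nk}.\qquad∎$$

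## 4. Proof of Theorem 1

Each of the three quantities in the theorem is at most the next. So we need a lower bound for unate functions and an upper bound for minimal formulas.

**Lower bound.** Take a monotone formula that uses all $n$ variables, and negate any set of variables. The resulting function depends on every variable and is decreasing in exactly the negated ones, so it determines this set. It then determines the monotone formula, whose clauses are the minimal true points of the monotone function. Hence the number of unate $k$-SAT functions is at least
$$2^n\Bigl(2^{\binom nk}-n2^{\binom{n-1}k}\Bigr)=\bigl(1-2^{-\Omega(n)}\bigr)2^{n+\binom nk}.$$

**Upper bound.** By Proposition 2, there is a sequence $\varepsilon(n)\to0$ such that fewer than $2^{\binom nk}$ minimal formulas are $\varepsilon(n)$-far. Discard these. In each remaining formula, negate a set of variables so as to maximize the number of monotone clauses. Negating one more variable $u$ would change that number by $|L^-(u)|-|L^+(u)|$. So the resulting formula $F=H\cup B$ satisfies
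$$|B|\le\varepsilon(n)n^k,\qquad|L^+(u)|\ge|L^-(u)|\quad\text{for all }u.\tag{3}$$
There are $2^n$ sets of variables. It therefore suffices to show that at most $(1+2^{-\Omega(n)})2^{\binom nk}$ minimal formulas satisfy (3). All $o(\cdot)$ terms below are uniform in $F$ and $u$.

**Step 1: $H$ has no large holes.** For families $\mathcal A,\mathcal A'$ of $(k-1)$-sets, let $\mathcal A\vee\mathcal A'$ be the family of $k$-sets of the form $P\cup P'$ with $P\in\mathcal A$ and $P'\in\mathcal A'$. The number of possible triples $(B,\mathcal A,\mathcal A')$ is $2^t$, where $t=o(n^k)$. So at most $2^{\binom nk-n}$ of our formulas have $H$ disjoint from some $\mathcal A\vee\mathcal A'$ of size at least $t+n$. Discard these too. Every remaining $F$ has two properties.

- **(Q1)** For every conjunction $S$ of $k-1$ literals, the set $Z=\{z:S\bar z\in B\}$ has size $o(n)$.
- **(Q2)** $|L^+(u)\vee L^-(u)|=o(n^k)$ for every $u$.

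For (Q1), let $z\in Z$. A witness for $S\bar z$ gives all of $Z-z$ the value $1$. So $H$ is disjoint from $\binom{Z-z}k=\binom{Z-z}{k-1}\vee\binom{Z-z}{k-1}$, and hence $\binom{|Z|-1}{k}=o(n^k)$.

For (Q2), let $P\in L^+(u)$ and $P'\in L^-(u)$. Every assignment that equals $1$ on $P\cup P'$ satisfies $P+u$ or $P'\bar u$. By minimality, $H$ is disjoint from $L^+(u)\vee L^-(u)$.

**Step 2: exceptional variables.** Take $\delta$ from Proposition 8, put $\rho=(\delta/2)^{k-1}$, and let
$$U=\{u:\mu(L^-(u))>\rho\}.$$
Since $\sum_u|L^-(u)|\le|B|$, we have $|U|=o(n)$.

*Claim. There is $\gamma=\gamma(k)>0$ with the following property. For each $u$, as $F$ ranges over the remaining formulas with $u\in U$, the set of clauses involving $u$ takes at most $2^{(1-\gamma+o(1))\binom n{k-1}}$ values.*

Write $L^\pm=L^\pm(u)$. For a $(k-2)$-set $R$, let $d^\pm(R)$ be the number of members of $L^\pm$ containing $R$. By (Q2),
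$$\sum_Rd^+(R)d^-(R)\le k^2|L^+\vee L^-|+kn^{k-1}=o(n^k).$$
By Cauchy–Schwarz, $\sum_R\min(d^+(R),d^-(R))=o(n^{k-1})$.

Give $R$ the colour $+$ if $d^+(R)\ge d^-(R)$, and the colour $-$ otherwise. Let $\mathcal Q^\pm$ be the family of $(k-1)$-sets all of whose $(k-2)$-subsets have colour $\pm$. Every member of $L^\pm\setminus\mathcal Q^\pm$ is counted in the sum of minima, so $|L^\pm\setminus\mathcal Q^\pm|=o(n^{k-1})$.

Since $u\in U$, it follows from (3) that $\mu(\mathcal Q^+)$ and $\mu(\mathcal Q^-)$ are both at least $\rho/2$. The two families are disjoint, so both values are also at most $1-\rho/2$. Their shadows are disjoint as well, so (1) gives
$$\mu(\mathcal Q^+)+\mu(\mathcal Q^-)\le(1-\rho/2)^{1/(k-1)}=:1-\gamma .$$

To specify the clauses involving $u$, first give the colouring, in at most $2^{n^{k-2}}$ ways. Then give $L^+\cap\mathcal Q^+$ and $L^-\cap\mathcal Q^-$, in at most $2^{(1-\gamma)n^{k-1}/(k-1)!}$ ways. Each clause still unspecified either comes from $L^\pm\setminus\mathcal Q^\pm$ or has a negated variable other than $u$. By the estimate above and (Q1), there are $o(n^{k-1})$ such clauses, out of $O(n^{k-1})$ candidates. They can be given in $2^{o(n^{k-1})}$ ways. This proves the claim.

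**Step 3: summing.** Let $j=|U|=o(n)$. The clauses that avoid $U$ form a minimal formula on $n-j$ variables. Its non-monotone part is $\delta$-sparse, by (Q1) and the definition of $U$. By Proposition 8, there are at most $(1+2^{-\Omega(n)})2^{\binom{n-j}k}$ choices for it. Moreover,
$$\binom nk-\binom{n-j}k\ge j\binom{n-j}{k-1}=(1-o(1))\,j\binom n{k-1}.$$
There are at most $n^j$ choices for $U$. By the claim, the number of remaining formulas is at most
$$\bigl(1+2^{-\Omega(n)}\bigr)\,2^{\binom nk}\sum_{j\ge0}\Bigl(n\,2^{-(\gamma/2)\binom n{k-1}}\Bigr)^j=\bigl(1+2^{-\Omega(n)}\bigr)\,2^{\binom nk},$$
because $k\ge2$. Adding the at most $2^{\binom nk-n}$ formulas discarded in Step 1 completes the proof of Theorem 1. ∎
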